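# Hurwitz–Radon numbers and discontinuous groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kannaka and Tojo proved that the connected semisimple Lie groups without compact factors acting properly on the pseudo-Riemannian hyperbolic space $\mathbf H_+^{N,N-1}$ are the groups $Spin(n,1)$ with $2\le n\le\rho(N)$, where $\rho(N)$ is the Hurwitz–Radon number. We show that this bound is topological. It holds for all connected Lie groups, for fundamental groups of closed aspherical manifolds, and for all lattices of $Spin(n,1)$. This answers their question on lattices of $Spin(n,1)$ for seven of their ten families of symmetric spaces. For the other three families we answer it for actions with reductive Zariski closure. We also show that the homology of an arbitrary torsion-free discontinuous group for $\mathbf H_+^{N,N-1}$ has no infinite cyclic quotient above degree $\rho(N)+2$.

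## 1. Introduction

Let $N$ be a non-zero rational number, and write its $2$-adic valuation as $\operatorname{ord}_2N=4a+b$ with $0\le b\le3$. The *Hurwitz–Radon number* is
$$\rho(N)=8a+2^b .$$
It has an algebraic meaning, through Clifford modules, and a topological one, through vector bundles on real projective spaces. Kannaka–Tojo [KT] used the first to classify proper actions of semisimple Lie groups on certain symmetric spaces. We use the second to treat groups which are not semisimple or not connected.

### 1.1. The main results in an example

Let $\mathbf H_+^{N,N-1}=O(N,N)/O(N,N-1)$. By [KT, Thm. 1.1], a non-trivial connected semisimple Lie group without compact factors acts properly and isometrically on this space exactly when it is $Spin(n,1)$ with $2\le n\le\rho(N)$. We prove the following.

**Theorem 1.1.** *Let $N\ge2$ and $v=\operatorname{ord}_2N$. Consider isometric actions on $\mathbf H_+^{N,N-1}$.*

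1. *A lattice of $Spin(n,1)$, $n\geq 2$, uniform or not, admits a proper action if and only if $n\le\rho(N)$.*
2. *The largest value of $\dim L/K_L$, for a connected Lie group $L$ acting properly and a maximal compact subgroup $K_L$, is $\rho(N)$. This is also the largest dimension of a closed aspherical manifold whose fundamental group acts properly.*
3. *If a torsion-free discrete group $\Gamma$ acts properly and $H_k(\Gamma;\mathbb Z)$ surjects onto $\mathbb Z$, then*
$$k\le\min(2^v,\,2v+2)\le\rho(N)+2 .$$

The minimum in (3) equals $\rho(N)$, and so is optimal, if $v\le3$ or $v\equiv3\pmod4$. By (1), the fundamental group of a closed orientable hyperbolic $3$-manifold acts properly if and only if $4$ divides $N$. This case is singled out as open in [KT, §2.5].

### 1.2. Background and earlier work

Kobayashi's inequality [K1] bounds $\dim L/K_L$, and the cohomological dimension of a torsion-free discontinuous group for $\mathbf H_+^{N,N-1}$, by $N$. The bounds in Theorem 1.1 are at most $2\log_2N+2$.

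Kannaka–Tojo pass from Lie groups to lattices by superrigidity [KT, Cor. 2.16]. This is unavailable for $Spin(n,1)$ and $SU(n,1)$, and [KT, Question 2.17] asks what happens for their uniform lattices. Such lattices can have proper actions which do not come from the ambient Lie group: Kannaka–Kobayashi [KK] constructed Zariski-dense deformations.

Topological obstructions were known under two additional hypotheses. For *cocompact* actions, Kassel–Morita–Tholozan [KMT] obtained Hurwitz–Radon conditions from K-theory, by studying the normal bundle of a maximal compact subspace of $G/H$. For *Anosov* subgroups, Canary–Tsouvalas [CT] bounded the cohomological dimension linearly in the size of the matrices. Tsouvalas [Ts] showed that half-dimensional Anosov subgroups of $SL(4q+2,\mathbb R)$ are virtually free or surface groups, and Kineider–Troubat found an analogue for $SO(N,N)$ with $N\equiv2\pmod 4$. See Evans–Riestenberg [ER] for an account of these results, and for transverse spheres built from spinors. We assume neither hypothesis, so we have no boundary map.

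Instead we use the space of pairs of distant points, with the involution exchanging the two points. This idea comes from van Kampen's obstruction, which Bestvina–Kapovich–Kleiner [BKK] adapted to discrete groups. Applying Adams' theorem to odd families of matrices is also classical [ALP, FRS].

### 1.3. Organization of the paper

Section 2 states Theorems A to D and explains their proofs. Theorem 1.1 is contained in Theorems A and B. The four theorems are proved in Sections 3 to 6, in order. These sections are independent, except that Section 5 uses Section 3.

### 1.4. Notation and conventions

The letter $\mathbb D$ stands for $\mathbb R$, $\mathbb C$ or $\mathbb H$. A classical group $G$ is realized in $GL(d,\mathbb C)$ by its standard representation, and is stable under $g\mapsto g^*$. We write $K=G\cap U(d)$, $\mathfrak p$ for the hermitian elements of $\mathfrak g$, and $\mathfrak p^\times$ for the invertible matrices in $\mathfrak p$.

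The Cartan projection is $\mu\colon G\to\mathfrak a^+$, and we put $S^+=\mu(\exp S)$ for $S\in\mathfrak p$. Recall that
$$\|\mu(g_1gg_2)-\mu(g)\|\le\|\mu(g_1)\|+\|\mu(g_2)\|.\tag{1.1}$$

A continuous map between spaces with involutions is *odd* if it is equivariant. The involution is $-1$ on spheres and on matrices, and is the exchange of factors on $X\times X$.

## 2. Main results and ideas of the proofs

### 2.1. Preliminary: the symmetric spaces and the properness criterion

The spaces $G/H$ in Table 1 have *Property (VE)*: a homomorphism $SL(2,\mathbb R)\to G$ gives a proper action exactly when all irreducible summands of $\mathbb C^d$ have even dimension. By [KT, Thm. A], every symmetric space with $\mathfrak g$ simple which has Property (VE) and admits a proper $SL(2,\mathbb R)$-action is locally isomorphic to one of them.

We take $N\ge2$, $0\le p<N/2$ and $v=\operatorname{ord}_2N$. We include $O(N,N)/O(N,N-1)$ in the first row. The number $\rho(\mathfrak g)$ is the number $\rho^{(1)}(\mathfrak g,\iota)$ computed in [KT, Thm. B]. The last column defines $\kappa(\mathfrak g)$.

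| Type | $G$ | $H$ | $\rho(\mathfrak g)$ | $\kappa(\mathfrak g)$ |
|---|---|---|---|---|
| I | $SO(N,N)$ | $SO(p,p+1)\times SO(N-p,N-p-1)$ | $\rho(N)$ | $2v+2$ |
| I | $SU(N,N)$ | $S(U(p,p+1)\times U(N-p,N-p-1))$ | $2v+2$ | $2v+2$ |
| I | $Sp(N,N)$ | $Sp(p,p+1)\times Sp(N-p,N-p-1)$ | $\rho(N/2)+4$ | $2v+4$ |
| I | $SO^*(4N)$ | $U(N+1,N-1)$ | $\rho(N/4)+6$ | $2v+4$ |
| I | $SO^*(4N)$ | $SO^*(4p+2)\times SO^*(4N-4p-2)$ | $\rho(N/4)+6$ | $2v+4$ |
| I | $SO(2N,\mathbb C)$ | $SO(N+1,N-1)$ | $\rho(N/8)+7$ | $2v+3$ |
| I | $SO(2N,\mathbb C)$ | $SO(2p+1,\mathbb C)\times SO(2N-2p-1,\mathbb C)$ | $\rho(N/8)+7$ | $2v+3$ |
| II | $SL(2N,\mathbb R)$ | $SO(N+1,N-1)$ | $\rho(N)+1$ | |
| II | $SL(2N,\mathbb C)$ | $SU(N+1,N-1)$ | $2v+3$ | |
| II | $SL(2N,\mathbb H)$ | $Sp(N+1,N-1)$ | $\rho(N/2)+5$ | |

*Table 1.*

**Fact 2.1** (Benoist [B1], Kobayashi [K2]). *A Lie group $L$, possibly discrete, acts properly on $G/H$ via $\varphi\colon L\to G$ if and only if the distance from $\mu(\varphi(l))$ to $\mu(H)$ tends to infinity as $l\to\infty$ in $L$.*

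In type I, the eigenvalues of an element of $\mathfrak a\simeq\mathbb R^N$ are $\pm t_1,\dots,\pm t_N$. A Cartan subspace of $\mathfrak h$ has dimension $N-1$ and annihilates a non-zero vector, so it is a hyperplane $t_i=0$. The Weyl group permutes these hyperplanes transitively. Hence
$$L\text{ acts properly}\iff\min\{|t| : t\text{ is an eigenvalue of }\mu(\varphi(l))\}\to\infty .\tag{2.1}$$

In type II, $\mu(H)$ consists of the elements of $\mathfrak a^+$ whose eigenvalues on $\mathbb D^{2N}$ have the form
$$\pm t_1,\dots,\pm t_{N-1},0,0.\tag{2.2}$$

### 2.2. The Hurwitz–Radon bound

**Theorem A.** *Let $G/H$ be of type I. Let $L$ be one of the following:*

* *(a) a connected Lie group with $\dim L/K_L=n$;*
* *(b) a duality group of dimension $n$ with a finite classifying space, for example the fundamental group of a closed aspherical $n$-manifold;*
* *(c) a lattice of $Spin(n,1)$ or $SO_0(n,1)$, where $n\ge2$.*

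*If $L$ acts properly on $G/H$, then $n\le\rho(\mathfrak g)$.*

The bound is optimal. If $2\le n\le\rho(\mathfrak g)$, then $Spin(n,1)$ acts properly by [KT, Thm. D], and hence so do all its lattices. For $n=1$, the groups $\mathbb R$ and $\mathbb Z$ act properly by (2.1).

For the proof, we attach to two points of $G/K$ the vector joining them, read at their midpoint. By (2.1), a proper action then gives an odd map from pairs of distant points of $L$ to $\mathfrak p^\times$. These pairs behave like a sphere $S^{n-1}$, and a theorem of Borsuk–Ulam type applies.

### 2.3. Homology of discontinuous groups

The next result requires no finiteness or duality assumption.

**Theorem B.** *Let $\Gamma$ be a torsion-free discrete group acting properly on a space $G/H$ of type I.*

1. *If $H_k(\Gamma;\mathbb Z)$ surjects onto $\mathbb Z$, then $k\le\kappa(\mathfrak g)$.*
2. *If $\mathfrak g=\mathfrak{so}(N,N)$, then $H_k(\Gamma;\mathbb F_2)=0$ for $k>2^v$.*

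Since $\rho(t)\ge2\operatorname{ord}_2t$, we have $\kappa(\mathfrak g)\le\rho(\mathfrak g)+2$. Thus, when $\Gamma$ has finitely generated homology, its Betti numbers vanish above degree $\rho(\mathfrak g)+2$. For $SU(N,N)$ the bound in (1) is optimal for every $N$.

In the proof, the odd map defines a class in equivariant K-theory. A fixed point formula shows that the operator multiplying $H^{2j}(\Gamma;\mathbb Q)$ by $d/2^j$ preserves the image of the Chern character. Iterating this operator forces $d/2^j$ to be an integer.

### 2.4. The spaces of type II

Parts (a) and (b) of Theorem A fail in type II, where $\mathbb R^N$ and $\mathbb Z^N$ act properly. For lattices we have the following.

**Theorem C.** *Let $G/H$ be of type II and let $\Gamma$ be a lattice of $Spin(n,1)$, $n\ge2$. Then $\Gamma$ acts properly on $G/H$ via some homomorphism whose image has reductive Zariski closure if and only if $n\le\rho(\mathfrak g)$.*

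Here the midpoint vector need not be invertible. Using conjugates $\gamma h\gamma^{-1}$, we find a simple root of the Zariski closure which tends to infinity on $\Gamma$. The corresponding fundamental coweight then replaces the midpoint vector.

**Remark 2.2.** Suppose a lattice acts properly on a space locally isomorphic to one in Table 1. Pulling back through the adjoint group, we see that a finite central extension of a finite-index subgroup acts properly on the space in the table. Our proofs for lattices apply unchanged to such extensions. So Theorems A(c) and C hold for locally isomorphic spaces too, which is the setting of [KT, Question 2.17(ii)].

### 2.5. Heisenberg subgroups and non-semisimple groups

**Theorem D.**

1. *The integer Heisenberg group acts properly on no space in Table 1. Hence neither does a non-uniform lattice of $SU(n,1)$, $n\ge2$.*
2. *Let $G/H$ be of type I. A connected non-amenable closed subgroup of $G$ which acts properly is an almost direct product of a compact group and $Spin(n,1)$, with $2\le n\le\rho(\mathfrak g)$.*

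### 2.6. Questions

Three problems remain open.

* We do not know whether reductivity can be dropped in Theorem C.
* By Theorem A(b), a uniform lattice of $SU(n,1)$ can act properly in type I only if $2n\le\rho(\mathfrak g)$. We do not decide [KT, Question 2.17(i)] in that range, or in type II.
* We do not know whether $\kappa(\mathfrak g)$ can always be replaced by $\rho(\mathfrak g)$ in Theorem B.

## 3. Odd maps and the Hurwitz–Radon number

This section proves Theorem A. Here $\mathfrak g$ is either of type I or equal to $\mathfrak{gl}(m,\mathbb D)$. By [KT, Thm. B],
$$\rho(\mathfrak{gl}(m,\mathbb D))=\rho(m/2)+1,\quad2\operatorname{ord}_2m+1,\quad\rho(m/4)+5\qquad(\mathbb D=\mathbb R,\mathbb C,\mathbb H).\tag{3.1}$$

### 3.1. A theorem of Borsuk–Ulam type

Put $\rho_{\mathbb R}(r)=\rho(r)$ and $\rho_{\mathbb C}(r)=2\operatorname{ord}_2r+2$. Let $\xi$ be the tautological line bundle on $\mathbb RP^\infty$.

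**Fact 3.1** (Adams [Ad, §7]). *Let $\mathbb F=\mathbb R$ or $\mathbb C$. The $\mathbb F$-vector bundle $\xi\otimes\mathbb F^r$ is stably trivial on $\mathbb RP^{n-1}$ if and only if $n\le\rho_{\mathbb F}(r)$.*

**Fact 3.2** ([KT, §4.2 and Thm. B]). *There are $\mathbb F\in\{\mathbb R,\mathbb C\}$, integers $j\geq0$ and $r\geq1$ with $\rho(\mathfrak g)+j=\rho_{\mathbb F}(r)$, and an $\mathbb R$-linear map $\ell\colon\mathfrak p\oplus\mathbb R^j\to M(r,\mathbb F)$ such that $\ell(S,t)$ is invertible whenever $S\in\mathfrak p^\times$ or $t\ne0$.*

To obtain this form of the statement, follow the periodic chains of [KT, §4.2] from $\mathfrak g$ to $\mathfrak{so}(r,r)$ or $\mathfrak{su}(r,r)$, whose hermitian part is $M(r,\mathbb F)$. Each step raises $\rho$ by one. It also supplies a hermitian $J$ with $J^2=1$ which anticommutes with the previous hermitian part, so that $(S+tJ)^2=S^2+t^2$.

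**Proposition 3.3.** *Let $Z_1\supset Z_2\supset\cdots$ be non-empty spaces with compatible involutions. Assume that*
$$\varinjlim_R\widetilde H^q(Z_R;A)=0\qquad(q\le n-2,\ \ A=\mathbb Z,\ \mathbb Z/2).\tag{3.2}$$
*If there is an odd map $\Phi\colon Z_1\to\mathfrak p^\times$, then $n\le\rho(\mathfrak g)$. In particular, this holds if there is an odd map $S^{n-1}\to\mathfrak p^\times$.*

*Proof.* The joins $Z_R*S^{j-1}$ satisfy (3.2) with $n+j$ in place of $n$. The formula
$$sz+(1-s)t\mapsto\ell(s\Phi(z),(1-s)t)$$
gives an odd map from them to $GL(r,\mathbb F)$. So it suffices to show that an odd map $Z_1\to GL(r,\mathbb F)$ forces $n\le\rho_{\mathbb F}(r)$. Passing to singular complexes, we may assume that the $Z_R$ are CW complexes.

Let $C_R$ be the mapping cone of $S^\infty\times_{\mathbb Z/2}Z_R\to\mathbb RP^\infty$. The relative Serre spectral sequence reads
$$H^p(\mathbb Z/2;\widetilde H^{q-1}(Z_R;A))\Longrightarrow\widetilde H^{p+q}(C_R;A).$$
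The cohomology of a finite group commutes with direct limits. Therefore
$$\varinjlim_R\widetilde H^q(C_R;A)=0\qquad(q\le n-1).\tag{3.3}$$

The columns of the odd map trivialize the pull-back of $\xi\otimes\mathbb F^r$ to $S^\infty\times_{\mathbb Z/2}Z_1$. Hence the stable classifying map of $\xi\otimes\mathbb F^r$, from $\mathbb RP^\infty$ to $BO$ or $BU$, extends to $C_1$.

We lift this extension through the successive connected covers of $BO$ or $BU$. The $q$-th obstruction lies in $\widetilde H^q(C_R;\pi_q)$, where $\pi_q$ is $0$, $\mathbb Z$ or $\mathbb Z/2$. For $q\le n-1$ it vanishes after we increase $R$, by (3.3). So the classifying map factors, up to homotopy, through an $(n-1)$-connected space. It is therefore null-homotopic on $\mathbb RP^{n-1}$, and Fact 3.1 applies. ∎

### 3.2. Pairs of distant points

A *model* for $L$ is a proper metric space $X$ with a proper, cocompact, isometric $L$-action. Put
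$$Z_R(X)=\{(x,x')\in X\times X : \operatorname{dist}(x,x')>R\}.$$

**Proposition 3.4.** *Let $L$ be as in Theorem A, with $n\ge1$. Then $L$ has a model $X$ with the following property: if there is an odd map $Z_R(X)\to\mathfrak p^\times$ for some $R>0$, then $n\le\rho(\mathfrak g)$.*

*Proof.* By Proposition 3.3, it suffices either to check (3.2) for the spaces $Z_R(X)$, or to construct an odd map $S^{n-1}\to Z_R(X)$ for each $R$.

**Case (a).** Take $X=L/K_L$ with an invariant Riemannian metric. It is diffeomorphic to $\mathbb R^n$. The first projection $Z_R(X)\to X$ is a fibre bundle over a contractible base, and its fibre is the complement of a closed $R$-ball. These balls are compact and exhaust $X$. So the limit in (3.2) is $\widetilde H^q(S^{n-1};A)$.

**Case (b).** Let $X$ be the universal cover of a finite simplicial classifying space, with an invariant path metric. Duality gives $H^q_c(X;A)=0$ for $q<n$. Since $X\times X$ is contractible, we must show that $\varinjlim H^q(X\times X,Z_R(X);A)=0$ for $q<n$.

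In this limit we may replace $Z_R(X)$ by the union of the products $\sigma\times\sigma'$ of closed simplices with $\operatorname{dist}(\sigma,\sigma')>R$. Filtering relative cellular cochains by $\dim\sigma$ gives a spectral sequence with
$$E_1^{p,q}=\prod_{\dim\sigma=p}H^q(X,X_{\sigma,R};A),$$
where $X_{\sigma,R}$ is the union of the simplices at distance $>R$ from $\sigma$.

Let $q<n$. Each factor is finitely generated and has direct limit $H_c^q(X;A)=0$, so it maps to zero at some $R'>R$. There are finitely many orbits of simplices, so one $R'$ works for all $\sigma$. Thus $\varinjlim E_1^{p,q}=0$ for $q<n$, as required.

**Case (c).** For a uniform lattice, take $X=\mathbf H^n$ and the odd map $u\mapsto(\exp_o(Ru),\exp_o(-Ru))$.

For a non-uniform lattice, remove from $\mathbf H^n$ an invariant family of open horoballs with disjoint closures, so that the complement $X$ is cocompact. Give $X$ the restriction of the hyperbolic distance. Let $E\simeq\mathbb R^{n-1}$ be one boundary horosphere. Orbits accumulate at every point at infinity, so $X$ contains points arbitrarily far from $E$. Choose a path $c\colon[0,1]\to X$ with $c(0)=0\in E$ and $\operatorname{dist}(c(1),E)>R$.

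Take $T$ so large that the sphere $TS^{n-2}\subset E$ has distance $>R$ from this path, and that points of $E$ at Euclidean distance $\ge T$ have hyperbolic distance $>R$. Define $S^{n-2}\times[0,3]\to Z_R(X)$ by
$$(u,s)\mapsto\begin{cases}(Tu,\ -(1-s)Tu)&0\le s\le1,\\(Tu,\ c(s-1))&1\le s\le2,\\((3-s)Tu,\ c(1))&2\le s\le3.\end{cases}$$
This map is constant at $s=3$, so it is defined on a hemisphere of $S^{n-1}$. It is odd on the equator $s=0$. Hence it extends to an odd map on $S^{n-1}$. ∎

### 3.3. Proof of Theorem A

Let $X$ be a model for $L$. Fix $x_0\in X$ and $r_0>0$ such that the open balls $B(lx_0,r_0)$, $l\in L$, cover $X$.

**Lemma 3.5.** *Let $G'$ be a connected reductive matrix group stable under $*$, with hermitian part $\mathfrak p'$ and Cartan projection $\mu'$. For every homomorphism $\varphi\colon L\to G'$ there are an odd map $\Phi\colon X\times X\to\mathfrak p'$ and a constant $C$ such that*
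$$\|\Phi(x,x')^+-\mu'(\varphi(l'^{-1}l))\|\le C$$
*whenever $x\in B(lx_0,r_0)$ and $x'\in B(l'x_0,r_0)$.*

*Proof.* Let $Y=G'/K'$ be the Riemannian symmetric space. For $y,y'\in Y$, write their midpoint as $\exp(S)K'$ with $S\in\mathfrak p'$. There is a unique $F=F(y,y')\in\mathfrak p'$ with
$$y=\exp(S)\exp(F/2)K',\qquad y'=\exp(S)\exp(-F/2)K'.$$
The map $F$ is odd, and $F(gK',g'K')^+=\mu'(g'^{-1}g)$.

Choose a locally finite partition of unity $(\chi_i)$ on $X$ with $\chi_i$ supported in a ball $B(l_ix_0,r_0)$. Let $f(x)\in Y$ be the barycentre of the points $\varphi(l_i)K'$ with weights $\chi_i(x)$. Then $f$ is continuous.

If $x\in B(lx_0,r_0)$ and $\chi_i(x)\neq0$, then $l^{-1}l_i$ lies in a fixed compact set. Balls in $Y$ are convex, so $f(x)$ is at uniformly bounded distance from $\varphi(l)K'$. By (1.1), the map $\Phi(x,x')=F(f(x),f(x'))$ has the required property. ∎

*Proof of Theorem A.* We may assume $n\geq1$. Take the model $X$ of Proposition 3.4. It is also a model for the finite-index subgroup of $L$ which maps into the identity component of $G$. Apply Lemma 3.5 to this subgroup.

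As $\operatorname{dist}(x,x')\to\infty$, the element $l'^{-1}l$ leaves every compact set. By (2.1), $\Phi$ maps $Z_R(X)$ into $\mathfrak p^\times$ for large $R$. Proposition 3.4 gives $n\le\rho(\mathfrak g)$. ∎

## 4. Homology of discontinuous groups

This section proves Theorem B. The main step is Proposition 4.2. It rests on the relation, due to Atiyah [At], between the exchange of two factors and the Adams operation $\psi^2$.

### 4.1. A divisibility theorem

Let $M$ be a connected manifold. A *cycle* is a continuous map $h\colon B\to M$ from a closed stably almost complex manifold of even dimension. For $x\in H^{\rm ev}(M;\mathbb Q)$ put
$$\langle x,h\rangle=\int_Bh^*x\cdot\operatorname{Td}(B).$$

**Fact 4.1.** *A class $x$ lies in $\operatorname{ch}K^0(M)$ if and only if $\langle x,h\rangle\in\mathbb Z$ for all cycles $h$. It is zero if and only if all these numbers vanish.*

Indeed, cycles generate $K_0(M)$ by the Conner–Floyd theorem [CF], we have $K_0(M)\otimes\mathbb Q\simeq H_{\rm ev}(M;\mathbb Q)$, and $K^0(M)\to\operatorname{Hom}(K_0(M),\mathbb Z)$ is onto by the universal coefficient theorem [Yo]. No compactness of $M$ is needed.

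Let a torsion-free discrete group $\Gamma$ act properly and isometrically on a Hadamard manifold $Y$, and linearly on $\mathbb C^d$. A *separating form of size $d$* is an odd $\Gamma$-equivariant map $\Phi$ from $Y\times Y$ to the hermitian forms on $\mathbb C^d$ with the following property: for each compact $C\subset Y$, the form $\Phi$ is non-degenerate on $C\times\gamma C$ for all but finitely many $\gamma\in\Gamma$.

**Proposition 4.2.** *If there is a separating form of size $d$ and $H_{2j}(\Gamma;\mathbb Z)$ surjects onto $\mathbb Z$, then $2^j$ divides $d$.*

*Proof.* Put $M=\Gamma\backslash Y$. Let $\Psi$ be the operator on $H^{\rm ev}(M;\mathbb Q)$ which multiplies $H^{2i}$ by $d/2^i$. We first show that
$$\langle\Psi(\operatorname{ch}A),h\rangle\in\mathbb Z\tag{4.1}$$
for every complex vector bundle $A$ on $M$ and every cycle $h\colon B\to M$.

**Step 1: a manifold with involution.** Let $\widetilde B\to B$ be the $\Gamma$-covering induced by $h$, with its equivariant map to $Y$. Put
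$$P=\Gamma\backslash(\widetilde B\times\widetilde B),$$
and let $\tau$ exchange the two factors. If $\gamma$ exchanges two points of $\widetilde B$, then $\gamma^2=1$, so $\gamma=1$. Hence the fixed set of $\tau$ is the diagonal copy of $B$. Taking midpoints in $Y$ gives a $\tau$-invariant map $\pi\colon P\to M$ which extends $h$.

**Step 2: a class with compact support.** Let $E$ be the flat bundle on $P$ with fibre $\mathbb C^d$. Lift $\tau$ to $E$ by letting it act trivially on $\mathbb C^d$, and choose a $\tau$-invariant metric. Then $\Phi$ becomes a self-adjoint endomorphism of $E$ which anticommutes with $\tau$. Thus it is an equivariant map $E\to E\otimes\varepsilon$, where $\varepsilon$ is the sign character.

Since $B$ is compact, this map is invertible outside a compact subset of $P$. Tensoring with $\pi^*A$ gives a compactly supported class $w\in K_{\mathbb Z/2}(P)$.

Forgetting $\tau$, the class $w$ is zero, because $\Phi+\sqrt{-1}\,t$ is invertible everywhere for $t>0$. On the fixed set, $w$ restricts to $(E-E\otimes\varepsilon)\otimes h^*A$. Flatness gives $\operatorname{ch}E=d$. So the equivariant Chern character of $w|_B$ at $\tau$ is $2d\,h^*\operatorname{ch}A$.

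**Step 3: the index.** Let $\dim B=2m$. Write the stable complex structure as a complex bundle $T\simeq TB\oplus\mathbb R^{2r}$, with Chern roots $x_1,\dots,x_{m+r}$. Then $TP\oplus\mathbb C^r\oplus(\mathbb C^r\otimes\varepsilon)$ is the pull-back of $T\times T$. Thus $P$ is equivariantly stably complex, and $w$ has an index in the representation ring $R(\mathbb Z/2)$. By Step 2 this index has virtual dimension zero. So it equals $e(1-\varepsilon)$ for some $e\in\mathbb Z$, and its character at $\tau$ is $2e$.

The normal bundle of $B$ in $P$ is stably $(T-\mathbb C^r)\otimes\varepsilon$. The Atiyah–Segal–Singer fixed point formula [AS], applied to the compactly supported class $w$, gives
$$\begin{aligned}2e&=\int_B2d\,h^*\operatorname{ch}A\cdot2^r\prod_{i=1}^{m+r}\frac{x_i}{(1-e^{-x_i})(1+e^{-x_i})}\\&=\frac{2d}{2^m}\int_Bh^*\operatorname{ch}A\cdot\prod_{i=1}^{m+r}\frac{2x_i}{1-e^{-2x_i}}\\&=2\sum_i\frac d{2^i}\int_Bh^*\operatorname{ch}_iA\cdot\operatorname{Td}_{m-i}(B).\end{aligned}$$
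The last expression is $2\langle\Psi(\operatorname{ch}A),h\rangle$. This proves (4.1).

**Step 4: iteration.** By (4.1) and Fact 4.1, $\Psi$ preserves $\operatorname{ch}K^0(M)$. By assumption there is an integral class $x$ of degree $2j$ which is rationally non-zero. Since $M$ is finite-dimensional, $x$ is pulled back from a finite skeleton of $K(\mathbb Z,2j)$. After replacing $x$ by a non-zero multiple, we may therefore assume $x\in\operatorname{ch}K^0(M)$.

Choose a cycle $h$ with $\langle x,h\rangle\ne0$. Then
$$(d/2^j)^s\langle x,h\rangle=\langle\Psi^sx,h\rangle\in\mathbb Z$$
for all $s\ge1$. Hence $d/2^j\in\mathbb Z$. ∎

### 4.2. Proof of Theorem B

Let $Y=G/K$. To $y=gK$ attach the hermitian form $q_y(u)=\|g^{-1}u\|^2$. The form
$$\Phi(y,y')=q_y-q_{y'}$$
is degenerate at $(gK,g'K)$ exactly when $1$ is a singular value of $g'^{-1}g$. By (1.1) and (2.1), it is a separating form of size $d$. If we move the midpoint of $y$ and $y'$ to the origin, its matrix becomes $2\sinh S$ with $S\in\mathfrak p$.

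*Proof of (1).* If $k$ is even, Proposition 4.2 gives $k\le2\operatorname{ord}_2d$.

Let $k$ be odd. Then $H_{k+1}(\Gamma\times\mathbb Z;\mathbb Z)$ surjects onto $\mathbb Z$. Let $\Gamma\times\mathbb Z$ act on $Y\times\mathbb R$, with $\mathbb Z$ acting trivially on $\mathbb C^d$. At the pair $((y,t),(y',t'))$ consider the form
$$\begin{pmatrix}\Phi(y,y')&(t-t')(q_y+q_{y'})\\(t-t')(q_y+q_{y'})&-\Phi(y,y')\end{pmatrix}.$$
In an orthonormal basis for $q_y+q_{y'}$, its square consists of two blocks $\Phi^2+(t-t')^2$. So it is a separating form of size $2d$, and $k\le2\operatorname{ord}_2d+1$. For $SO(2N,\mathbb C)$ this is the assertion.

Every other group of type I preserves a hermitian form $Q$ of signature $(d/2,d/2)$. Its matrix has square $1$ and anticommutes with $\mathfrak p$, so
$$(2\sinh S+(t-t')Q)^2=4\sinh^2S+(t-t')^2 .$$
Thus $\Phi(y,y')+(t-t')Q$ is a separating form of size $d$, and $k+1\le2\operatorname{ord}_2d$ for odd $k$. For these groups $\kappa(\mathfrak g)=2\operatorname{ord}_2d$. ∎

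*Proof of (2).* Suppose $H_k(\Gamma;\mathbb F_2)\ne0$. By Thom's theorem there are a closed $k$-manifold $B$, a map $h\colon B\to M=\Gamma\backslash Y$ and a class $a\in H^k(M;\mathbb F_2)$ with $\int_Bh^*a=1$. Form $P$, $\tau$ and $\pi$ as in Step 1.

The midpoint splits the real flat bundle on $P$ as $E_+\oplus E_-$, where $Q$ is positive on $E_+$ and negative on $E_-$. Both summands have rank $N$. Since $\sinh S$ anticommutes with $Q$, the form $\Phi$ gives an equivariant map $E_+\otimes\varepsilon\to E_-$. It is invertible outside a compact set.

Put $b=2^v$. Let $u$ be the $b$-th Stiefel–Whitney class of this difference bundle, in compactly supported equivariant cohomology. Write $H^*(B\mathbb Z/2;\mathbb F_2)=\mathbb F_2[t]$. Modulo classes of positive degree on $B$, we have $u|_B=\binom Nbt^b=t^b$. The localization formula (see [AP]) gives
$$\int_Pu\cdot\pi^*a=\int_B\frac{u|_B\cdot h^*a}{t^k+w_1(B)t^{k-1}+\dots+w_k(B)}=t^{b-k}.$$
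The left side lies in $\mathbb F_2[t]$, so $k\le b$. ∎

## 5. Lattices acting on the spaces of type II

This section proves Theorem C. The "if" part follows by restricting the action in [KT, Thm. D], using Borel density. For the converse we may assume $n\ge3$, since $\rho(\mathfrak g)\ge2$. Then $\Gamma$ is finitely generated, has one end, and has finite centre.

Let $\varphi\colon\Gamma\to G$ give a proper action, and let $L$ be the identity component of the real Zariski closure of $\varphi(\Gamma)$. By assumption $L$ is reductive. After passing to a finite-index subgroup and conjugating, we may assume that $\varphi(\Gamma)\subset L$ and that $L$ is stable under $*$.

Roots and weights below are restricted roots and weights of $L$. We write $\mu_L(\gamma)$ for the Cartan projection of $\varphi(\gamma)$ in $L$. Let $w_0$ be the longest element of the Weyl group, and put
$$\lambda^\star=-w_0\lambda,\qquad\bar\lambda=\lambda+\lambda^\star .$$

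### 5.1. Divergence of symmetrized weights

The use of generic elements in the next proof follows Benoist [B1, B2].

**Lemma 5.1.** *Let $\lambda$ be a weight of $\mathbb D^{2N}$. As $\gamma\to\infty$ in $\Gamma$, the number $\bar\lambda(\mu_L(\gamma))$ tends either to $+\infty$ or to $-\infty$.*

*Proof.* Put $\nu(\gamma)=\mu_L(\gamma)+\mu_L(\gamma^{-1})$, so that $\bar\lambda(\mu_L(\gamma))=\lambda(\nu(\gamma))$. By (1.1), this function changes by a bounded amount along edges of a Cayley graph. Since $\Gamma$ has one end, it suffices to prove that $|\lambda(\nu(\gamma))|\to\infty$. Suppose instead that $\lambda(\nu(\gamma_k))$ is bounded for a sequence of distinct elements $\gamma_k$.

There are finitely many irreducible algebraic representations $\pi_i$ of $L$, with Euclidean norms, whose highest weights $\chi_i$ span $\mathfrak a_L^*$ and satisfy $\log\|\pi_i(g)\|=\chi_i(\mu_L(g))$; see [B2, §2]. Passing to a subsequence, we may assume that
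$$\frac{\pi_i(\gamma_k)}{\|\pi_i(\gamma_k)\|}\to A_i,\qquad\frac{\pi_i(\gamma_k^{-1})}{\|\pi_i(\gamma_k^{-1})\|}\to B_i .$$
Let $\Omega$ be the set of $h\in\Gamma$ with $A_i\pi_i(h)B_i\ne0$ for all $i$. By irreducibility, $\Omega$ is the preimage of a non-empty Zariski open set. For each $h\in\Omega$,
$$\mu_L(\gamma_kh\gamma_k^{-1})=\nu(\gamma_k)+O(1).\tag{5.1}$$

By Zariski density, $\Omega$ meets $\gamma\Omega^{-1}$ for every $\gamma\in\Gamma$. Hence $\Omega$ contains a finite generating set of $\Gamma$. If $\{\gamma_kh\gamma_k^{-1}\}_k$ were finite for each of these generators $h$, infinitely many $\gamma_k$ would lie in one coset of the centre, which is finite. So we may choose $h\in\Omega$ and a subsequence along which the elements $\gamma_kh\gamma_k^{-1}$ are distinct.

Since $w_0\nu(\gamma_k)=-\nu(\gamma_k)$, the eigenvalues of $\nu(\gamma_k)$ on $\mathbb D^{2N}$ have the form $\pm t_1,\dots,\pm t_N$. One of them is $\lambda(\nu(\gamma_k))$, which is bounded. By (2.2) and (5.1), the Cartan projection of $\varphi(\gamma_kh\gamma_k^{-1})$ in $G$ stays at bounded distance from $\mu(H)$. This contradicts Fact 2.1. ∎

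### 5.2. A lemma on weights

Let $V\subset\mathbb D^{2N}$ be an irreducible $L$-invariant $\mathbb D$-subspace, with set of weights $\Lambda$. By irreducibility, the elements of $\Lambda$ are congruent modulo the root lattice.

**Lemma 5.2.** *There are $\lambda\in\Lambda$ and a set $J$ of mutually orthogonal simple roots such that*
$$\bar\lambda=\sum_{\alpha\in J}\alpha,$$
*and such that $\alpha^\star=\alpha$ and $\langle\lambda,\alpha^\vee\rangle=1$ for all $\alpha\in J$.*

*Proof.* For $\lambda\in\Lambda$ write $\bar\lambda=\lambda-w_0\lambda=\sum c_\alpha\alpha$, the sum being over simple roots. The $c_\alpha$ are integers, and $c_{\alpha^\star}=c_\alpha$. They are non-negative if $\lambda$ is dominant. Among the weights for which they are all non-negative, choose $\lambda$ with $\sum c_\alpha$ minimal. Put
$$J=\{\alpha\text{ simple} : \langle\bar\lambda,\alpha^\vee\rangle>0\}.$$

Let $\alpha\in J$. Then $c_\alpha\ge1$. Also $\lambda$ pairs positively with $\alpha$ or with $\alpha^\star$, so $\lambda-\alpha$ or $\lambda-\alpha^\star$ is a weight. Its symmetrization is $\bar\lambda-\alpha-\alpha^\star$, which must have a negative coefficient by minimality. Therefore $\alpha^\star=\alpha$ and $c_\alpha=1$. Now
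$$2\le2\langle\lambda,\alpha^\vee\rangle=\langle\bar\lambda,\alpha^\vee\rangle=2+\sum_{\beta\ne\alpha}c_\beta\langle\beta,\alpha^\vee\rangle\le2 .$$
So $\langle\lambda,\alpha^\vee\rangle=1$, and $\alpha$ is orthogonal to every other simple root $\beta$ with $c_\beta>0$.

Finally, put $\eta=\sum_{\beta\notin J}c_\beta\beta$. It is orthogonal to $J$. Hence $(\eta,\eta)=(\eta,\bar\lambda)\le0$, and $\eta=0$. ∎

### 5.3. Proof of Theorem C

Decompose $\mathbb D^{2N}$ into irreducible summands. Their dimensions add up to $2N$, so one summand $V$ has dimension $m$ with $\operatorname{ord}_2m\le\operatorname{ord}_2(2N)$. Take $\lambda$ and $J$ for $V$ as in Lemma 5.2.

For $I\subset J$ put $\lambda_I=\lambda-\sum_{\alpha\in I}\alpha$. This is a weight, since it is obtained from $\lambda$ by the reflections in $I$. We have
$$\bar\lambda_I=\sum_{\alpha\in J\setminus I}\alpha-\sum_{\alpha\in I}\alpha .$$
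By Lemma 5.1, each $\bar\lambda_I(\mu_L(\gamma))$ tends to $+\infty$ or to $-\infty$. The sign is $+$ for $I=\emptyset$ and $-$ for $I=J$. So it changes from $+$ to $-$ when some root $\alpha\in J$ is added to some $I$. Subtracting the two functions, we get
$$\alpha(\mu_L(\gamma))\to+\infty\qquad(\gamma\to\infty).\tag{5.2}$$

Let $H_\alpha\in\mathfrak a_L\cap[\mathfrak l,\mathfrak l]$ be the fundamental coweight of $\alpha$. Since $\alpha^\star=\alpha$, we have $w_0H_\alpha=-H_\alpha$. Hence $\lambda(H_\alpha)=\frac12\bar\lambda(H_\alpha)=\frac12$. All eigenvalues of $H_\alpha$ on $V$ therefore lie in $\frac12+\mathbb Z$, and $H_\alpha|_V$ is invertible.

For $S=\operatorname{Ad}(k)S^+\in\mathfrak p_L$ with $k\in K_L$ and $\alpha(S^+)>0$, define
$$\Theta(S)=(\operatorname{Ad}(k)H_\alpha)|_V .$$
Every root vanishing on $S^+$ vanishes on $H_\alpha$, so the stabilizer of $S^+$ in $K_L$ fixes $H_\alpha$. Thus $\Theta$ is well defined. It is continuous because $K_L$ is compact. It is odd because $-S=\operatorname{Ad}(kw_0)(-w_0S^+)$ and $w_0H_\alpha=-H_\alpha$. Its values are invertible hermitian elements of $\mathfrak{gl}(m,\mathbb D)$.

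Let $X$ be the model for $\Gamma$ from Proposition 3.4, and let $\Phi\colon X\times X\to\mathfrak p_L$ be given by Lemma 3.5. By (5.2), the odd map $\Theta\circ\Phi$ is defined on $Z_R(X)$ for large $R$. Proposition 3.4 and (3.1) now give
$$n\le\rho(\mathfrak{gl}(m,\mathbb D))\le\rho(\mathfrak{gl}(2N,\mathbb D))=\rho(\mathfrak g).\qquad∎$$

## 6. Heisenberg groups never act properly

This section proves Theorem D. Let $G/H$ be any space in Table 1.

### 6.1. Nilpotent elements

The second half of the next proof is the known fact that a non-zero even nilpotent element is not *reachable*, that is, it does not lie in the derived algebra of its centralizer. See [P, Ya] for this notion.

**Lemma 6.1.** *Let $E\in\mathfrak g$ be non-zero and nilpotent, and suppose that the group generated by $\exp E$ acts properly. Then $E$ is not the bracket of two elements of $\mathfrak g$ which commute with $E$.*

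*Proof.* Complete $E$ to an $\mathfrak{sl}_2$-triple $(A,E,F)$. The Cartan projection of the corresponding $SL(2,\mathbb R)$ is a ray containing all $\mu(\exp kE)$. By Fact 2.1 this ray is not contained in the cone $\mu(H)$, so $SL(2,\mathbb R)$ acts properly. By Property (VE), the eigenvalues of $A$ on $\mathbb C^d$ are odd. Hence those of $\operatorname{ad}A$ are even.

The centralizer of $E$ is therefore graded by $\operatorname{ad}A$ in degrees $0,2,4,\dots$, and its part of degree $0$ commutes with $F$. If $E=[U,W]$ with $U,W$ in this centralizer, then $E=[U_0,W_2]+[U_2,W_0]$. Invariance of the Killing form $\mathcal B$ gives $\mathcal B(F,E)=0$. But $\mathcal B(F,E)=\frac12\mathcal B(A,A)>0$. ∎

### 6.2. Proof of Theorem D

*Proof of (1).* Suppose the integer Heisenberg group acts properly, and let $x,y\in G$ be the images of its two generators. After replacing them by powers, we may assume that they lie in a Zariski-connected nilpotent group of class at most two. Semisimple elements of such a group are central.

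Write the unipotent parts of $x$ and $y$ as $\exp U$ and $\exp W$. The commutator of $x$ and $y$ is then $\exp[U,W]$, and $[U,W]$ is nilpotent and commutes with $U$ and $W$. By properness, this commutator generates an infinite group acting properly. This contradicts Lemma 6.1.

The assertion on lattices follows because their cusp groups contain the integer Heisenberg group. ∎

*Proof of (2).* Let $L$ be such a subgroup, with radical $R$. The centre of a Heisenberg algebra of matrices consists of nilpotent matrices. By Lemma 6.1, $\mathfrak l$ therefore contains no three-dimensional Heisenberg algebra. In particular, the nilpotent ideal $[\mathfrak l,\mathfrak r]$ is abelian.

As $L$ is non-amenable, $\mathfrak l$ contains an $\mathfrak{sl}_2$-triple $(A,E,F)$, spanning a subalgebra $\mathfrak s$. Suppose $[\mathfrak s,\mathfrak r]\ne0$. Then $[\mathfrak l,\mathfrak r]$ contains a non-trivial irreducible $\mathfrak s$-module. Write its highest weight vector as $[E,W]$ with $W$ in this module. Then $E$, $W$ and $[E,W]$ span a Heisenberg algebra, which is impossible. So $\mathfrak s$ commutes with $R$.

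After conjugation we may assume $A\in\mathfrak p$. Each $r\in R$ preserves the eigenspaces of $A$, which are mutually orthogonal. Using an eigenspace with non-zero eigenvalue, choose $t(r)\in\mathbb R$ such that $g_r=\exp(t(r)A)\,r$ has $1$ as a singular value. By (2.1), the elements $g_r$ lie in a compact set. Since $\operatorname{Ad}(g_r)E=e^{2t(r)}E$, the numbers $t(r)$ are bounded. Hence $R$ is compact.

Thus $L$ is an almost direct product of a compact group and a semisimple group without compact factors. By [KT, Thm. 2.14], the latter is $Spin(n,1)$ with $2\le n\le\rho(\mathfrak g)$. ∎
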